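\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\claim}[2]{\par\medskip\noindent(#1) \emph{#2}\par\medskip\noindent}
\newcommand{\case}[1]{\par\medskip\noindent\textbf{#1}\ }
\newcommand{\sm}{\setminus}
\newcommand{\tp}{\!-\!}

\title{A short proof of Trotignon's decomposition theorem\\ for Berge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

Chudnovsky proved that a Berge graph that is not basic can be decomposed by a balanced skew partition, a 2-join, or a 2-join in the complement. Trotignon deduced from this that 2-joins in which one side is a path can be dispensed with, if one admits path-cobipartite graphs, path-double split graphs and homogeneous 2-joins. We give a much shorter proof of his theorem, in its full form and from the same starting point. His two constructions for cutting 2-joins are replaced by a single one, which lengthens a path and adds two vertices. The exceptional outcomes no longer have to be excluded at each step of the induction: they all come from one lemma about edges that lie in no triangle.

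\medskip
\noindent AMS Mathematics Subject Classification: 05C17, 05C75

\noindent Key words: Berge graph, decomposition, non-path 2-join, balanced skew partition, flat path.

\section*{Outline of the article}

Section~\ref{s:intro} recalls the definitions and the earlier decomposition theorems. Section~\ref{s:motiv} says what Trotignon's theorem is used for and compares the two proofs. In Section~\ref{s:th} the theorem is stated, as Theorem~\ref{th.main}, and our argument is sketched. Section~\ref{s:lemmas} collects lemmas on graphs with no balanced skew partition. Theorem~\ref{th.main} is proved in Section~\ref{s:proof}, and its algorithmic companion, Theorem~\ref{th.contract}, in Section~\ref{s:contract}.

\section{Decomposing Berge graphs: earlier results}
\label{s:intro}

The terminology is that of~\cite{T}. Graphs are finite and simple, and we do not distinguish a set of vertices from the subgraph it induces. We write $N(v)$ for the neighborhood of $v$, and $N[v]=N(v)\cup\{v\}$. All \emph{paths} are induced, and a path is odd or even according to its number of edges, called its \emph{length}. A \emph{hole} is a chordless cycle with four or more vertices. \emph{Antipaths} and \emph{antiholes} of $G$ are paths and holes of the complement $\overline G$. A graph whose holes and antiholes are all even is \emph{Berge}. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is.

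A \emph{cutset} is a set of vertices whose deletion leaves a disconnected graph. It is a \emph{star cutset} if one of its vertices is adjacent to all the others, and a \emph{skew cutset} if it is the union of two non-empty sets complete to each other~\cite{Chv}. A set $F\subseteq V(G)$ is \emph{balanced} if there is no odd path of length at least~3 with ends in $F$ and interior outside $F$, and no odd antipath of length at least~3 with ends outside $F$ and interior in $F$. If $F$ is a balanced skew cutset, then $(V(G)\sm F,F)$ is a \emph{balanced skew partition}. The following facts are immediate from the definitions.

\begin{itemize}
\item If $G$ has a balanced skew partition, then so does $\overline G$.
\item If $F$ is balanced in $G$, then $F\cap W$ is balanced in $G[W]$.
\item In a Berge graph, $F$ is balanced if and only if the graph stays Berge when a new vertex with neighborhood $F$ is added.
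\end{itemize}

A \emph{2-join}~\cite{CC} is a partition of $V(G)$ into two \emph{sides} $X_1,X_2$, where $X_i$ contains disjoint non-empty sets $A_i,B_i$, such that the edges between the sides are exactly the pairs in $A_1\times A_2$ and in $B_1\times B_2$. We use this notation for every 2-join, with $C_i=X_i\sm(A_i\cup B_i)$. A side $X_i$ is a \emph{path-side} if it is a path from $A_i$ to $B_i$ with interior in $C_i$. A 2-join is a \emph{path} or a \emph{non-path} 2-join according to whether it has a path-side. It is \emph{connected} if, for both $i$, each component of $X_i$ meets $A_i$ and $B_i$. It is \emph{proper} if moreover both sides have at least three vertices and neither is a path-side of length~2.

A \emph{homogeneous pair}, in the form used in~\cite{CRST}, consists of non-empty sets $(A,B,C,D,E,F)$ partitioning $V(G)$, where:
\begin{itemize}
\item $A$ is complete to $C\cup F$ and anticomplete to $D\cup E$;
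\item $B$ is complete to $D\cup F$ and anticomplete to $C\cup E$;
\item no vertex of $A$ is complete or anticomplete to $B$, and no vertex of $B$ is complete or anticomplete to $A$.
\end{itemize}

A \emph{double split graph} consists of an induced matching $a_1b_1,\dots,a_mb_m$ and of further vertices $c_1,d_1,\dots,c_n,d_n$ among which the non-edges are exactly the pairs $c_jd_j$. Here $m,n\ge2$, and for all $i,j$ the edges between $\{a_i,b_i\}$ and $\{c_j,d_j\}$ form a matching of size two. This class is closed under complementation. Let us call a graph \emph{plain} if it is bipartite or is the line-graph of a bipartite graph. Then $G$ is \emph{basic} if $G$ or $\overline G$ is plain, or $G$ is a double split graph.

Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST} obtained the Strong Perfect Graph Theorem from a version of the next statement in which homogeneous pairs are a further outcome. Chudnovsky removed that outcome.

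\begin{theorem}[Chudnovsky, \cite{Ctri,Cthesis}]
\label{th.chud}
If a Berge graph $G$ is not basic and has no balanced skew partition, then $G$ or $\overline G$ has a proper 2-join.
\end{theorem}

She also proved in~\cite{Cthesis} a variant that avoids path 2-joins of $G$, but allows skew partitions that are not balanced. Trotignon's theorem is a common strengthening of these results.

\section{Motivation}
\label{s:motiv}

To \emph{contract} a path-side is to replace it by a path with the same ends and parity, of length 1 or~2. This may create a balanced skew partition, so path 2-joins are an obstacle to recursive algorithms. Theorem~\ref{th.main} removes the obstacle. It underlies the optimization algorithms of Trotignon and Vu\v skovi\'c~\cite{TV}, and the detection of balanced skew partitions in~\cite{T} rests on the following consequence of it.

\begin{theorem}[Trotignon, \cite{T}]
\label{th.contract}
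Let $G$ be a non-basic Berge graph with no balanced skew partition, such that neither $G$ nor $\overline G$ has a non-path proper 2-join. Then exactly one of $G,\overline G$ has a proper path 2-join, and contracting the path-side of any such 2-join gives a graph with no balanced skew partition.
\end{theorem}

Chudnovsky, Trotignon, Trunck and Vu\v skovi\'c~\cite{CTTV} later avoided the obstacle in another way, by working with trigraphs. For Theorem~\ref{th.main} itself, the only earlier proof that we know is the one in~\cite{T}. That proof starts from Theorem~\ref{th.chud} and takes some thirty lemmas. In each of three cases it builds a new graph and checks that it fails every outcome of the theorem.

Our proof has eight lemmas. Like the original, it takes Theorem~\ref{th.chud} (for graphs, not trigraphs) and the classical Theorem~\ref{th.hh} as given. Everything else is proved here.

Several ideas come from~\cite{T}. These are the plan of destroying path 2-joins one at a time, and the idea of doing so, when contraction fails, with new vertices that see part of the neighborhood of an end of the path. Lemmas~\ref{l.solid}--\ref{l.thread} are standard, and versions of them occur in~\cite{T,CTTV}. The parity count in Lemma~\ref{l.anchor} and several arguments in Lemmas~\ref{l.core} and~\ref{l.length} are adapted from Sections~5.1 and~5.3 of~\cite{T}. What is new is the notion of an anchor, the construction in Lemma~\ref{l.tie}, and the form of the induction.

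\section{The decomposition theorem and a sketch of the new proof}
\label{s:th}

A path of positive length is \emph{flat} if each interior vertex has degree~2 in the graph and no vertex outside the path is adjacent to both ends. So a \emph{flat edge} is an edge in no triangle. An \emph{odd subdivision} of a graph is obtained by replacing some of its flat edges, possibly none, by odd paths with new interior vertices.

A \emph{path-cobipartite graph} is a Berge graph obtained from a graph partitioned into two non-empty cliques by replacing at most one flat edge between the cliques by an odd path. A \emph{path-double split graph} is obtained from a double split graph by replacing the edges $a_ib_i$ by odd paths, possibly of length~1.

Consider a 2-join with path-side $X_1$, where $A_1=\{a\}$ and $B_1=\{b\}$. It is \emph{cutting} if it is of one of these types.
\begin{description}
\item[Type 1:] $X_2\sm A_2$ or $X_2\sm B_2$ is disconnected.
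\item[Type 2:] there are non-empty sets $A'\subseteq A_2$ and $B'\subseteq B_2$, complete to each other, such that $B'\cup\{a\}$ and $A'\cup\{b\}$ are balanced and $X_2\sm(A'\cup B')$ is disconnected.
\end{description}
A homogeneous pair $(A,B,C,D,E,F)$ is a \emph{homogeneous 2-join} if:
\begin{itemize}
\item the vertices of $E$ have degree~2, and each lies on an odd flat path from $C$ to $D$ with interior in $E$;
\item each flat path from $C$ to $D$ whose interior is non-empty and contained in $E$ is the path-side of a proper 2-join that is not cutting.
\end{itemize}

\begin{theorem}[Trotignon, \cite{T}]
\label{th.main}
If a Berge graph $G$ is not basic and has no balanced skew partition, then $G$ or $\overline G$ is a path-cobipartite graph, or is a path-double split graph, or has a homogeneous 2-join, or has a non-path proper 2-join.
\end{theorem}

Here is the idea. Suppose that $G$ has a long flat path $P$, but has no balanced skew partition and no non-path proper 2-join. These two properties survive when the length of $P$ is changed by an even number, except possibly when $P$ becomes a single edge. Every failure in that case yields the same object, which we call an anchor. Given an anchor, we give $P$ length~9 and tie it to the anchor with two new vertices, so that it is no longer flat. Deleting these two vertices leaves a graph already known to have both properties, and this makes the verification short.

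After all long flat paths are removed, no proper 2-join is left, and we apply Theorem~\ref{th.chud}. The final graph turns out to be either plain or one of three kinds of ``core'', and cores have minimum degree at least~3. But tying a path, or contracting an even one, leaves a vertex of degree~2. So unless $G$ is plain, we have only contracted odd paths, and $G$ is an odd subdivision of a core. The three kinds of core give the three exceptional outcomes.

\section{Lemmas}
\label{s:lemmas}

The \emph{claw} is $K_{1,3}$, and the \emph{diamond} is $K_4$ minus an edge.

\begin{theorem}[Harary and Holzmann, \cite{HH}]
\label{th.hh}
The line-graphs of bipartite graphs are the graphs with no induced claw, diamond or odd hole.
\end{theorem}

\subsection{Graphs with no balanced skew partition}

Call a graph \emph{solid} if it is Berge, has no balanced skew partition, has at least five vertices, and is neither complete nor edgeless. The complement of a solid graph is solid. A vertex $v$ \emph{dominates} a vertex $u\neq v$ if $N(u)\subseteq N[v]$. A \emph{1-join} is a partition $(Y,Y')$ of the vertices, with $|Y|,|Y'|\ge 2$, such that the edges between $Y$ and $Y'$ are exactly the pairs in $U\times U'$, for some possibly empty $U\subseteq Y$ and $U'\subseteq Y'$. A set is \emph{homogeneous} if every vertex outside it is complete or anticomplete to it. The first item below goes back to Zambelli~\cite{Z}.

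\begin{lemma}
\label{l.solid}
Let $G$ be solid. Then:
\begin{enumerate}
\item[(a)] $G$ is 2-connected and has no star cutset;
\item[(b)] no vertex dominates another;
\item[(c)] $G$ has no 1-join, and hence no homogeneous set $Y$ with $2\le |Y|\le |V(G)|-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $F$ is a cutset with $|F|\ge2$ and $v\in F\subseteq N[v]$, and take $F$ maximal for this $v$. Then $v$ has no neighbor in any component of $G\sm F$ with more than one vertex. So a path or antipath showing that $F$ is not balanced would form an odd hole or antihole with $v$. Hence $F$ is a balanced skew cutset, a contradiction. In particular, no two adjacent vertices form a cutset.

If $G$ were disconnected, the ends of an edge in a largest component would form a cutset. If $G$ had a cut vertex $v$, then $v$ and one of its neighbors in a largest component of $G\sm v$ would form a cutset.

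(b) If $v$ dominates $u$, then deleting $N[v]\sm\{u\}$ isolates $u$. By~(a), no other vertex remains. So $v$ has degree at most~1 in $\overline G$, contrary to~(a).

(c) In a 1-join, $U$ and $U'$ are non-empty because $G$ is connected. If $U\ne Y$, then $U$ together with a vertex of $U'$ is a star cutset. So $U=Y$, and likewise $U'=Y'$. Then $\overline G$ is disconnected, contrary to~(a).
\end{proof}

A set of vertices is \emph{thin} if it has size at most two, or is a path whose interior vertices have degree~2 in the graph. A solid graph with no non-path proper 2-join is \emph{prime}.

\begin{lemma}
\label{l.2join}
Let $(X_1,X_2)$ be a 2-join of a solid graph $G$, with $|X_1|,|X_2|\ge3$. Then:
\begin{enumerate}
\item[(a)] the 2-join is connected;
\item[(b)] the paths from $A_i$ to $B_i$ with interior in $C_i$, for $i=1,2$, all have the same parity;
\item[(c)] $A_1$ is balanced.
\end{enumerate}
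In particular, a solid graph is prime if and only if each of its 2-joins has a thin side.
\end{lemma}

\begin{proof}
(a) Suppose that a component $K$ of $X_1$ misses $B_1$. Since $(K,V(G)\sm K)$ is not a 1-join, $K$ is a single vertex $u$. Then $u\in A_1$ and $N(u)=A_2$. No vertex dominates $u$, so $A_1=\{u\}$. Now $(X_1\sm\{u\},X_2\cup\{u\})$ is a 1-join, a contradiction. The last sentence of the lemma follows, because a side with at least three vertices is thin exactly when it is a path-side.

(b) By~(a), each side contains such a path, and two such paths on opposite sides form a hole.

(c) Fix $w\in A_2$. Let $Q$ be a path of length at least~3 with ends in $A_1$ and interior outside $A_1$. It avoids $A_2$. If $Q\subseteq X_1$, then $Q$ forms a hole with $w$, so it is even. Otherwise $Q$ meets $B_2$ and has at least two vertices in $B_1$. As $B_1$ is complete to $B_2$, the path $Q$ then consists of one vertex of $B_2$ and two paths from $A_1$ to $B_1$ with interior in $C_1$. So it is even by~(b).

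Now let $Q$ be an antipath of length at least~3 with interior in $A_1$ and ends outside $A_1$. Each end has a neighbor and a non-neighbor in $A_1$, and so lies in $X_1$. Thus $Q$ forms an antihole with $w$, and is even.
\end{proof}

\subsection{Flat paths}

\begin{lemma}
\label{l.resize}
Let $H'$ be obtained from $H$ by replacing a flat path $Z$ by a path $Z'$ with the same ends and parity. If $H$ is Berge, so is $H'$. If $H$ is plain, so is $H'$.
\end{lemma}

\begin{proof}
Let $a,b$ be the ends, and suppose that $H$ is Berge. Every path of $H'$ from $a$ to $b$ other than $Z'$ forms a hole of $H$ with $Z$. So all paths of $H'$ from $a$ to $b$ have the same parity, and every hole of $H'$ through both $a$ and $b$ is even. The other holes of $H'$ are holes of $H$. In an antihole of length at least~7, all degrees exceed~2 and any two vertices have a common neighbor. So such an antihole of $H'$ avoids the interior of $Z'$ and one of $a,b$, and is an antihole of $H$. Since an antihole of length~5 is a hole, $H'$ is Berge.

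Being bipartite is clearly preserved. Every neighborhood in $H'$ has size two or is isomorphic to a neighborhood in $H$. So if $H$ has no claw or diamond, then neither has $H'$, and Theorem~\ref{th.hh} applies.
\end{proof}

A \emph{thread} is a flat path of length at least~3 whose ends have degree at least~3. An edge is \emph{light} if both its ends have degree~2. Every thread contains a light edge, and so does every path-side of a proper 2-join.

\begin{lemma}
\label{l.thread}
\begin{enumerate}
\item[(a)] If a thin set contains an interior vertex of a thread $P$ and a second vertex of $P$, then it is contained in $P$.
\item[(b)] In a solid graph that is not bipartite, every light edge lies in a thread.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise the set is a path with an end of $P$ in its interior, and that end has degree at least~3.

(b) The graph is 2-connected and is not a cycle. So the edge lies in a path of vertices of degree~2 whose two ends attach to distinct vertices $a,b$ of degree at least~3. If $a,b$ are adjacent, then $\{a,b\}$ is a star cutset. If they are not, and have a common neighbor $u$, then $\{a,u,b\}$ is a star cutset. Hence adding $a$ and $b$ to the path gives a thread.
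\end{proof}

\subsection{Flat edges in graphs with no proper 2-join}

A \emph{core} is a solid graph that satisfies one of the following.
\begin{enumerate}
\item[(K1)] It is partitioned into two cliques and has exactly one flat edge, which joins the two cliques.
\item[(K2)] It is a double split graph whose only flat edges are the edges $a_ib_i$.
\item[(K3)] It is partitioned into non-empty sets $A,B,C,D,F$ that satisfy the three conditions for a homogeneous pair with $E=\emptyset$, and every flat edge joins $C$ to $D$.
\end{enumerate}

\emph{A core has minimum degree at least~3.} Indeed, by Lemma~\ref{l.solid}, a vertex of smaller degree has exactly two neighbors, and these are non-adjacent. So it lies in two flat edges, which (K1) and (K2) forbid. Under (K3) we have $|A|,|B|\ge2$, so each end of a flat edge has two further neighbors.

\begin{lemma}
\label{l.core}
Let $G$ be a solid graph with a flat edge and no proper 2-join. If $G$ is not plain, then it is a core.
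\end{lemma}

\begin{proof}
Put $J=\overline G$. Lemma~\ref{l.2join}(a) gives:

\claim{1}{$G$ has no 2-join with $|X_1|,|X_2|\ge3$ and $C_1=C_2=\emptyset$.}
We first show where (K3) comes from.

\claim{2}{If $J$ has a 2-join with $|X_1|,|X_2|\ge3$ and $C_1=\emptyset$, then $G$ satisfies (K3).}
Put $(A,B,C,D,F)=(A_1,B_1,B_2,A_2,C_2)$. In $G$ the first two conditions for a homogeneous pair hold, and $F\neq\emptyset$ by~(1). Suppose that $w\in A$ is complete or anticomplete to $B$. Then $A\ne\{w\}$, since otherwise $B$ is a homogeneous set of size at least two. So either $\{w\}\cup B\cup C\cup F$ is a star cutset of $G$, or $\{w\}\cup B\cup D$ is a star cutset of $J$. This contradiction and its symmetric counterpart give the third condition.

Suppose that $c\in C$ has no neighbor in $C\cup F$. Take $f\in F$, and non-adjacent $a\in A$ and $b\in B$. As $f$ does not dominate $c$, some $d\in D$ is adjacent to $c$ and not to $f$. Then $c\tp a\tp f\tp b\tp d\tp c$ is an odd hole. So each vertex of $C$ has a neighbor in $C\cup F$, and no edge between $A$ and $C$ is flat. By symmetry, no edge between $B$ and $D$ is flat. No edge between $A\cup B$ and $F$ is flat, because each vertex of $A\cup B$ has a neighbor in $A\cup B$. Finally, each of $A\cup B$, $C\cup F$, $D\cup F$ is complete to some vertex, and so contains no flat edge. This proves~(2).

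\medskip
Let $uv$ be a flat edge of $G$. In $J$, the vertices $u,v$ are non-adjacent and every other vertex is adjacent to at least one of them. Theorem~\ref{th.chud} leaves four cases.

\case{Case 1: $G$ is a double split graph.}
If (K2) fails, then a flat edge other than the $a_ib_i$ can only be, up to symmetry, the edge $c_1c_2$, with $n=2$. For each $i$, one of $a_i,b_i$ is then adjacent to $c_1,d_2$ and the other to $d_1,c_2$. So $\{c_1,d_1,c_2,d_2\}$ is a side of a 2-join that contradicts~(1).

\case{Case 2: $J$ is bipartite.}
Let $K,K'$ be its color classes. If $|K|\le2$, then in $J$ all vertices of $K'$ have neighborhood $K$, contrary to Lemma~\ref{l.solid}(b). So $|K|,|K'|\ge3$. Each flat edge of $G$ therefore joins $K$ to $K'$, and shares no end with another edge between $K$ and $K'$. If there are two flat edges, their four ends form a side of a 2-join of $G$, and (1) forces $|K|=|K'|=3$. Then $G$ consists of two triangles joined by a matching, and is plain by Theorem~\ref{th.hh}, a contradiction. So (K1) holds.

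\case{Case 3: $J$ is the line-graph of a bipartite graph $R$.}
We may assume that $R$ has no isolated vertex. It has no vertex of degree~1, since the edge at such a vertex would be dominated in $J$. Write $u=u_1u_2$ and $v=v_1v_2$, with $u_1,v_1$ in the same color class. These two edges are disjoint, and every edge of $R$ meets one of them. So each remaining vertex of $R$ has neighborhood $\{u_1,v_1\}$ or $\{u_2,v_2\}$.

If no two remaining vertices have the same neighborhood, then $R$ is a subgraph of $K_{3,3}$. The line-graph of $K_{3,3}$ is self-complementary, so $G$ is plain, a contradiction. Hence two of them have neighborhood $\{u_1,v_1\}$, say. The four edges at these two vertices form a side $X_1$ of a 2-join of $J$ with $C_1=\emptyset$. The other side contains $u$, $v$ and a second edge at $u_2$, so (2) applies.

\case{Case 4: $J$ has a proper 2-join $(X_1,X_2)$.}
Here adjacency refers to $J$. By~(2) we may assume that $C_1$ and $C_2$ are non-empty. Then $u$ and $v$ lie on different sides, say $u\in X_1$ and $v\in X_2$.

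Suppose that $u\in C_1$. Then $v$ is adjacent to all other vertices of $X_2$. As it dominates none, $C_2=\{v\}$. In the same way, $u$ is adjacent to all other vertices of $X_1$, and $C_1=\{u\}$. By Lemma~\ref{l.2join}(b), $A_1$ is complete or anticomplete to $B_1$. So $A_1$ and $B_1$ are homogeneous, and hence are single vertices. If these are adjacent then $u$ is dominated, and if not then $X_1$ is a path-side of length~2. Both are impossible.

So $u\notin C_1$, likewise $v\notin C_2$, and we may assume that $u\in A_1$ and $v\in B_2$. Then $A_1\cup C_1\subseteq N[u]$. Take $c\in C_1$. Since $u$ does not dominate $c$, there is a path $u\tp c\tp w$ with $w\in B_1$. By Lemma~\ref{l.2join}(b), $A_1$ is anticomplete to $B_1$. Now $u$ would dominate any other vertex of $A_1$, so $A_1=\{u\}$. Therefore $(C_1\cup B_1,X_2\cup\{u\})$ is a 2-join, with $C_1$ complete to $\{u\}$ and $B_1$ complete to $B_2$. Also $|C_1\cup B_1|\ge3$, since $X_1$ is not a path-side of length~2. So (2) applies to this new 2-join.
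\end{proof}

\section{Proof of Theorem~\ref{th.main}}
\label{s:proof}

Up to the end of Subsection~\ref{ss:tie}, $G$ is a prime graph that is not bipartite, and $P$ is a thread of $G$ with ends $a,b$. Put
\[
X=V(G)\sm P,\qquad A=N(a)\cap X,\qquad B=N(b)\cap X .
\]
The sets $A,B$ are disjoint, and each has at least two vertices. We use three properties, which also hold with $(a,A)$ and $(b,B)$ exchanged.

\begin{enumerate}
\item[(P1)] For every $A'\subseteq A$, each component of $X\sm A'$ meets $B$.
\end{enumerate}
Otherwise $A'\cup\{a\}$ is a star cutset.

\begin{enumerate}
\item[(P2)] No vertex of $A$ is complete to $B$.
\end{enumerate}
If $u$ were such a vertex, $B\cup\{u,a\}$ would be a star cutset separating $b$ from $A\sm\{u\}$.

\begin{enumerate}
\item[(P3)] $X$ is connected.
\end{enumerate}
By (P1), each component of $X$ meets $A$ and $B$. If all components were paths from $A$ to $B$ with interior outside $A\cup B$, then $G$, being Berge, would be bipartite. So some component $K$ is not such a path, and then $K$ is not thin. Hence the other side of the 2-join $(K,V(G)\sm K)$ is thin. A second component of $X$ would give a hole in that side, so $K=X$.

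\subsection{Anchors}

When $P$ is odd, an \emph{anchor} of $P$ is a set $S$ such that
\[
\emptyset\ne S\subsetneq B\quad\text{and}\quad S\cup\{a\}\text{ is balanced in }G[X\cup\{a\}],
\]
or such that the same holds with $(a,A)$ and $(b,B)$ exchanged.

\begin{lemma}
\label{l.anchor}
If $P$ is odd, then it has an anchor in each of the following situations:
\begin{enumerate}
\item[(a)] $X\sm A$ is disconnected;
\item[(b)] there are non-empty sets $A'\subseteq A$ and $B'\subseteq B$, complete to each other, such that $B'\cup\{a\}$ is balanced in $G[X\cup\{a\}]$.
\end{enumerate}
In particular, if $P$ is odd and the 2-join $(P,X)$ is cutting, then $P$ has an anchor.
\end{lemma}

\begin{proof}
In~(b), $B'\ne B$ by (P2), so $B'$ is an anchor. In~(a), let $L$ be a component of $X\sm A$ and put $S=B\cap L$. By (P1), $\emptyset\ne S\ne B$. We check that $S\cup\{a\}$ is balanced in $G[X\cup\{a\}]$.

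Call \emph{link} a path of $X$ from $A$ to $B$ with interior outside $A\cup B$. A link forms a hole with $P$, so it is odd. Let $Q$ be a path of length at least~2 with ends in $S\cup\{a\}$ and interior in $X\sm S$. If $a$ is an end of $Q$, then $Q\sm a$ has its first vertex in $A$ and the others in $L$. So it is a link, and $Q$ is even. If both ends are in $S$ and $Q$ avoids $A$, then $Q\subseteq L$. So $Q$ forms a hole with $b$, and is even.

Suppose now that both ends are in $S$ and that $Q$ meets $A$. For a path $R$ of $X$, let $\alpha(R)$ be the number of its edges with both ends in $A$. A subpath between consecutive vertices of $A$ on $R$ is either an edge or even, because of $a$. So if $R$ has its ends in $B$, and begins and ends with a link, then its length has the parity of $\alpha(R)$. This applies to $Q$, because $L\cap B=S$. Cut $Q$ into pieces at its vertices in $B$. The same remark applies to each piece $R$ that meets $A$, and such a piece forms a hole with $b$. So $\alpha(R)$ is even for every piece. Summing, $\alpha(Q)$ is even, and therefore so is $Q$.

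Finally let $Q$ be an odd antipath of length at least~3 with ends in $X\sm S$ and interior in $S\cup\{a\}$. If it has length~3, it is also an odd path of the kind just excluded. Otherwise every vertex of $Q$ has a neighbor in the interior of $Q$. So the interior lies in $S$, and the ends lie in $A\cup(L\sm S)$, which is disjoint from $B$. Then $Q$ forms an odd antihole with $b$, a contradiction.
\end{proof}

\subsection{Changing the length of a thread}

For $k\ge1$ of the same parity as $P$, let $G_k$ be the graph obtained from $G$ by replacing $P$ by a path $Z$ of length $k$ from $a$ to $b$.

\begin{lemma}
\label{l.length}
$G_k$ is prime, unless $k=1$ and $P$ has an anchor.
\end{lemma}

\begin{proof}
Assume that $k\ge2$ or that $P$ has no anchor. By Lemma~\ref{l.resize}, $G_k$ is Berge.

\claim{1}{$G_k$ has no balanced skew partition.}
Let $F$ be a balanced skew cutset, with non-empty parts $F_1,F_2$ complete to each other.

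Suppose first that $F\cap Z$ is contained in $\{a\}$ or in $\{b\}$. The connected sets $Z\sm F$ and $P\sm F$ have the same neighbors in $X$, so $F$ is a skew cutset of $G$. Adding to $G_k$ a vertex with neighborhood $F$ gives a Berge graph in which $Z$ is still flat. By Lemma~\ref{l.resize}, this graph stays Berge when $Z$ is replaced by $P$. So $F$ is balanced in $G$, a contradiction.

Suppose next that $F_1$, say, contains an interior vertex $p$ of $Z$. Then $F_2\subseteq Z$. If $F\subseteq Z$, then $F$ is a subpath of $Z$, and $G_k\sm F$ is connected by (P3). Otherwise we may assume that $F_1$ meets $A$. Then $F_2=\{a\}$ and $F\subseteq A\cup\{a,p\}$, so $G_k\sm F$ is connected by (P1).

So $F\cap Z=\{a,b\}$. As $a,b$ have no common neighbor in $F$, they lie in different parts. Hence $k=1$, and we may write $F_1=B'\cup\{a\}$ and $F_2=A'\cup\{b\}$ with $A'\subseteq A$ and $B'\subseteq B$. If $B'=\emptyset$, then $X\sm A'$ is disconnected. By (P1) so is $X\sm A$, and Lemma~\ref{l.anchor}(a) gives an anchor. So $B'\neq\emptyset$, and likewise $A'\ne\emptyset$. A path or antipath showing that $F_1$ is not balanced contains no vertex complete to $F_1$. It therefore avoids $F_2$, and shows that $F$ is not balanced. So $F_1$ is balanced in $G_1$, and Lemma~\ref{l.anchor}(b) gives an anchor, a contradiction. This proves~(1).

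\medskip
Thus $G_k$ is solid. Suppose that it has a 2-join $(X_1,X_2)$ with no thin side. This 2-join is connected by Lemma~\ref{l.2join}. Say that an edge \emph{crosses} if it joins the two sides.

\claim{2}{Both sides meet $X$, and at most one edge of $Z$ crosses.}
Suppose that $X_1\subseteq Z$. As $X_1$ is not thin, it has at least two components. Each has $A_2\cup B_2$ as its set of neighbors. But the component nearest to $a$ has a neighbor that the others lack, namely the preceding vertex of $Z$ or a vertex of $A$. So both sides meet $X$.

For the second assertion let $k\ge2$. By (P3) some edge of $X$ crosses, say between $B_1$ and $B_2$. Then every vertex of $B_1\cup B_2$ has a neighbor in $X$, so all crossing edges of $Z$ join $A_1$ to $A_2$. Two disjoint such edges would give a cycle in $Z$. Two such edges with a common end would leave that end isolated in its side. This proves~(2).

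\medskip
We now build a 2-join of $G$ in which the vertices of $X\cup\{a,b\}$ keep their sides. If no edge of $Z$ crosses, put all of $P$ on the side of $Z$. Otherwise we may assume that $a\in X_1$, that $b\in X_2$, and that the crossing edge is $uv$ with $u\in A_1$ and $v\in A_2$. If $u\ne a$ then $A_2=\{v\}$, and if $v\ne b$ then $A_1=\{u\}$. Up to symmetry, this leaves three possibilities.
\begin{itemize}
\item $u=a$, $v=b$ and $|A_1|,|A_2|\ge2$. Then $k=1$, and $A_1$ is balanced in $G_1$ by Lemma~\ref{l.2join}(c). Lemma~\ref{l.anchor}(b), with $B'=A_1\sm\{a\}$ and $A'=A_2\sm\{b\}$, gives an anchor. So this does not occur.
\item $A_1=\{a\}$. Put the interior of $P$ on the side of $b$. The neighbor of $a$ on $P$ takes the place of $v$ in $A_2$.
\item $u\ne a$ and $v\ne b$. Divide $P$ between the sides at one of its light edges. This edge takes the place of $uv$, the only edge between $A_1$ and $A_2$.
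\end{itemize}
Consider a side of the resulting 2-join of $G$. If it contains an interior vertex of $P$, then it also contains an end of $P$ and a vertex of $X$, so it is not thin by Lemma~\ref{l.thread}(a). Otherwise it equals $X_1$ or $X_2$, with the same edges and degrees as in $G_k$, and again is not thin. This is impossible because $G$ is prime.
\end{proof}

\subsection{Tying a thread to an anchor}
\label{ss:tie}

Suppose that $P$ has an anchor, say $S\subsetneq B$. Let $Z=p_0\tp p_1\tp\cdots\tp p_9$ be the new path of $G_9$, where $p_0=a$ and $p_9=b$. Let $G^*$ be obtained from $G_9$ by adding two vertices $x,y$ with
\[
N(x)=S\cup\{p_2,p_6\},\qquad N(y)=S\cup\{p_4,p_8\}.
\]

\begin{lemma}
\label{l.tie}
$G^*$ is prime.
\end{lemma}

\begin{proof}
By Lemma~\ref{l.length}, $G_9$ is prime. Put $Z^*=Z\cup\{x,y\}$. The vertices of $Z^*$ that have neighbors in $X$ form the stable set $T=\{a,b,x,y\}$.

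\claim{1}{$G^*$ is Berge.}
For each $t\in T$ the graph $X\cup\{t\}$ is Berge. For $t=x,y$ this is because $S$ is balanced in $G[X]$. The graph $Z^*$ is bipartite, with $a$ of one color and $b,x,y$ of the other. A hole with at least two vertices in $Z^*$ is made of edges of $Z^*$ and of \emph{ears}, that is, paths with ends in $T$ and non-empty interior in $X$. An ear from $a$ to $b$ is odd because $P$ is odd. An ear from $a$ to $x$ or $y$ is odd because $S$ is an anchor. An ear between two of $b,x,y$ contains a vertex of $S$, which is adjacent to both its ends, so it has length~2. Thus an ear is odd exactly when its ends have different colors, and the hole is even.

An antihole of length at least~7 avoids $p_1,\dots,p_8$, which lie in no triangle. Any two of its vertices have a common neighbor in it, and neither dominates the other within it. Since $A\cap B=\emptyset$ and $S\subseteq B$, it contains at most one vertex of $T$. So it is even. This proves~(1).

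\claim{2}{$G^*$ has no balanced skew partition.}
Let $F$ be a balanced skew cutset, with non-empty parts $F_1,F_2$ complete to each other. Any two non-adjacent vertices of $F$ have a common neighbor in $F$. The only common neighbor of $p_2$ and a vertex of $S$ is $x$. So if $x\notin F$, then $x$ has a neighbor outside $F$. The same holds for $y$, using $p_4$. It follows that $F\sm\{x,y\}$ is a cutset of $G_9$. It is balanced, so it is not skew, and we may assume that $F_1\subseteq\{x,y\}$.

Then $F\cap X\subseteq S$, and $F\cap Z^*$ is contained in one of
\[
\{x,y\},\qquad \{x,p_2,p_6\},\qquad \{y,p_4,p_8\}.
\]
In each case every component of $Z^*\sm F$ contains $a$ or $b$: in the second case $p_4$ reaches $b$ through $y,p_8$, and in the third $p_6$ reaches $a$ through $x,p_2,p_1$. By (P1) the set $(X\sm F)\cup\{a\}$ is connected, and $b$ has a neighbor in it because $S\ne B$. So $G^*\sm F$ is connected, a contradiction. This proves~(2).

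\medskip
Thus $G^*$ is solid. Suppose that it has a 2-join $(X_1,X_2)$ with no thin side, and put $Y_i=X_i\sm\{x,y\}$. Since $G_9$ has no 1-join, we have:

\claim{3}{If $|Y_1|,|Y_2|\ge2$, then each of $A_1,B_1,A_2,B_2$ contains a vertex of $G_9$, and $(Y_1,Y_2)$ is a 2-join of $G_9$.}
As $G_9$ is prime, we may therefore assume that $Y_1$ is thin in $G_9$. By Lemma~\ref{l.thread}(a), $Y_2$ contains $X$ or at least seven of $p_1,\dots,p_8$. So $|Y_2|\ge2$.

Suppose that $|Y_1|\le1$, so that $X_1=\{x,y,s\}$ for some vertex $s$. The 2-join is connected, so $s$ is adjacent to $x$ and $y$, that is, $s\in S$. Then $p_2,p_4,b$ have three different non-empty neighborhoods in $X_1$, which is impossible. So (3) applies.

Suppose that $X_1=Y_1$. Then $X_1$ is a path whose interior vertices have no neighbor in $Y_2$. By~(3) they lie in $C_1$, so $X_1$ is thin in $G^*$, a contradiction.

So $X_1$ contains a vertex $z\in\{x,y\}$. Let $p_i,p_{i+4}$ be its neighbors on $Z$, where $i\in\{2,4\}$. By~(3), each neighbor of $z$ lies in $Y_1$ or has a neighbor in $Y_1$. Hence $Y_1$ meets both $\{p_{i-1},p_i,p_{i+1}\}$ and $\{p_{i+3},p_{i+4},p_{i+5}\}$. By Lemma~\ref{l.thread}(a) we get $Y_1\subseteq Z$, and so $X\subseteq X_2$. Then $z\in A_1\cup B_1$, and by~(3) some vertex of $Z$ has the same neighborhood in $X$ as $z$, namely $S$. But $S$ is none of $A$, $B$, $\emptyset$. This is a contradiction.
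\end{proof}

\subsection{The induction}

\begin{theorem}
\label{th.prime}
Let $G$ be a prime graph that has a flat edge and is not plain. Then $G$ is an odd subdivision of a core, and every thread of $G$ is odd and has no anchor.
\end{theorem}

\begin{proof}
We use induction on the number of light edges. If there is none, then $G$ has no thread and no proper 2-join, and Lemma~\ref{l.core} applies. Otherwise $G$ has a thread, by Lemma~\ref{l.thread}(b). Choose a thread $P$, if possible one that is even or has an anchor. Put
\[
H=\begin{cases}
G_2&\text{if $P$ is even,}\\
G^*&\text{if $P$ is odd and has an anchor,}\\
G_1&\text{otherwise.}
\end{cases}
\]
By Lemmas~\ref{l.length} and~\ref{l.tie}, $H$ is prime. It has a flat edge, the first edge of the new path. By Lemma~\ref{l.resize} no $G_k$ is plain, and $G_9$ is an induced subgraph of $G^*$, so $H$ is not plain. Every light edge of $H$ lies in $X$ and is light in $G$, so $H$ has fewer light edges than $G$. By induction, $H$ is an odd subdivision of a core $K$.

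Since $K$ has minimum degree at least~3, every vertex of degree~2 in $H$ has a neighbor of degree~2. This fails for the middle vertex of the new path in $G_2$, and for $p_1$ in $G^*$. So $H=G_1$, and by the choice of $P$ every thread of $G$ is odd and has no anchor. The ends of the flat edge $ab$ of $H$ have degree at least~3, so $ab$ is an edge of $K$. It is flat in $K$, because every triangle of $K$ is a triangle of $H$. Hence $G$ is also an odd subdivision of $K$.
\end{proof}

We can now prove Theorem~\ref{th.main}. Let $G$ be a non-basic Berge graph with no balanced skew partition. Complete graphs, edgeless graphs and graphs on at most four vertices are basic, so $G$ is solid. We may assume that both $G$ and $\overline G$ are prime. By Theorem~\ref{th.chud}, after complementing if necessary, $G$ has a proper path 2-join, and hence a thread. By Theorem~\ref{th.prime}, $G$ is an odd subdivision of a core $K$. The threads of $G$ are exactly the paths of length at least~3 that replace edges of $K$.

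If $K$ satisfies (K1), then $G$ is path-cobipartite. If $K$ satisfies (K2), then $G$ is a path-double split graph. If $K$ satisfies (K3), let $E=V(G)\sm V(K)$, which is not empty. Then $(A,B,C,D,E,F)$ is a homogeneous pair of $G$. The flat paths from $C$ to $D$ with non-empty interior contained in $E$ are the threads of $G$. They are odd, and their interiors cover $E$. Each is the path-side of a 2-join with at least four vertices on each side, which is proper by Lemma~\ref{l.2join}(a). No thread has an anchor, so by Lemma~\ref{l.anchor} none of these 2-joins is cutting. Thus $G$ has a homogeneous 2-join. This proves Theorem~\ref{th.main}.

\section{Proof of Theorem~\ref{th.contract}}
\label{s:contract}

As above, we may assume that $G$ has a proper path 2-join, so that it has a thread and Theorem~\ref{th.prime} applies. By Lemma~\ref{l.thread}, the path-side of any proper 2-join of $G$ lies in a thread $P$. Contracting it gives one of the graphs $G_k$. As $P$ has no anchor, this graph has no balanced skew partition by Lemma~\ref{l.length}.

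Every vertex of $G$ has at least three non-neighbors. Indeed, an interior vertex of $P$ misses $A\cup B$, the vertex $a$ misses $B\cup\{b\}$, the vertex $b$ misses $A\cup\{a\}$, and a vertex of $X$ misses the interior and an end of $P$. So $\overline G$ has no vertex of degree~2, and hence no proper path 2-join. This proves Theorem~\ref{th.contract}.

\section{Conclusion}

Theorem~\ref{th.prime} gives slightly more than was needed, since it assumes nothing about the 2-joins of $\overline G$. Theorem~\ref{th.chud} remains the one deep ingredient, as it is in~\cite{T}, and we have not simplified its proof. Its proof uses trigraphs to remove homogeneous pairs from the theorem of~\cite{CRST}. We do not know whether a construction like $G^*$ could remove them using graphs only.

\begin{thebibliography}{99}

\bibitem{Cthesis}
M.~Chudnovsky.
\newblock \emph{Berge trigraphs and their applications}.
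\newblock PhD thesis, Princeton University, 2003.

\bibitem{Ctri}
M.~Chudnovsky.
\newblock Berge trigraphs.
\newblock \emph{Journal of Graph Theory}, 53:1--55, 2006.

\bibitem{CRST}
M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas.
\newblock The strong perfect graph theorem.
\newblock \emph{Annals of Mathematics}, 164:51--229, 2006.

\bibitem{CTTV}
M.~Chudnovsky, N.~Trotignon, T.~Trunck and K.~Vu\v skovi\'c.
\newblock Coloring perfect graphs with no balanced skew-partitions.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 115:26--65, 2015.

\bibitem{Chv}
V.~Chv\'atal.
\newblock Star-cutsets and perfect graphs.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 39:189--199, 1985.

\bibitem{CC}
G.~Cornu\'ejols and W.~H. Cunningham.
\newblock Compositions for perfect graphs.
\newblock \emph{Discrete Mathematics}, 55:245--254, 1985.

\bibitem{HH}
F.~Harary and C.~Holzmann.
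\newblock Line graphs of bipartite graphs.
\newblock \emph{Revista de la Sociedad Matem\'atica de Chile}, 1:19--22, 1974.

\bibitem{T}
N.~Trotignon.
\newblock Decomposing Berge graphs and detecting balanced skew partitions.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 98:173--225, 2008. arXiv:1309.0680.

\bibitem{TV}
N.~Trotignon and K.~Vu\v skovi\'c.
\newblock Combinatorial optimization with 2-joins.
\newblock \emph{Journal of Combinatorial Theory, Series B}, 102:153--185, 2012.

\bibitem{Z}
G.~Zambelli.
\newblock \emph{On perfect graphs and balanced matrices}.
\newblock PhD thesis, Carnegie Mellon University, 2004.

\end{thebibliography}

\end{document}
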